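\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\dtv{d_{\mathrm{TV}}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short analysis of leap generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fusy and Pivoteau have shown that the leap generator of a supercritical composition scheme $\cC=\cA\circ\cB$ runs in linear time, and that its output is at total variation distance $(c+o(1))n^{-1/2}$ from uniform, with $c$ explicit. We give a short proof of this theorem. The distance is computed under the law of the generator, where the core-size is the number of steps of a random walk conditioned to visit $n$. The ordinary central limit theorem then replaces bivariate singularity analysis and the local limit theorem. The same argument gives the accelerated rates of convergence. It also gives the rate $n^{-1/3}$ for planar maps, without any result on the largest blocks of a random map.
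\end{abstract}

\maketitle

\section{Introduction}
Boltzmann samplers~\cite{DFLS} produce large combinatorial objects quickly, but the size of the output is random, and forcing an exact size by rejection often takes quadratic time. Linear-time exact-size samplers have been found for several families, among them Galton--Watson trees~\cite{Devroye}, context-free structures~\cite{Sportiello} and P\'olya trees~\cite{StuflerPolya}. For supercritical sequences there is a particularly simple one, the leap process of~\cite[Sec.~7.1]{DFLS}: draw components one after the other, and start again if their total size jumps over the target.

Fusy and Pivoteau~\cite{FP} carried this process over to composition schemes $\cC=\cA\circ\cB$, where its output is no longer exactly uniform. Their main theorem~\cite[Prop.~1 and~6]{FP} is that, for an admissible scheme of singular exponent~$s$, the generator takes linear expected time and its law $\pi_n'$ satisfies
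\[
\dtv(\pi_n,\pi_n')\sim\frac{|s-1|\,\sigma}{\sqrt{2\pi\mu n}}.
\]
Here $\pi_n$ is the uniform law, and $\mu,\sigma$ are the mean and standard deviation of the size of a component. Their proof, the only one we know of, studies the core-size under~$\pi_n$. It uses singularity analysis of $A(uB(z))$ uniformly in $u$, the local form of the quasi-power theorem, a tail bound, and the asymptotics of $|\cC_n|$, and it ends with a summation over three ranges of core-sizes. They also obtain faster rates by an extra rejection step, and a rate $n^{-1/3}$ for the block decomposition of planar maps. This last result rests on the local Airy law for the largest block and on tail estimates for the two largest blocks, drawn from~\cite{BFSS,AB,GW}.

In this article we work under $\pi_n'$ instead. The core-size is then the number of steps that a random walk takes to reach $n$, given that it does, and $\pi_n$ is obtained by reweighting with a function of the core-size alone. The total variation distance is half the relative mean deviation of this weight. To evaluate it we need only convergence in law and one exponential moment, and each follows from a one-line identity for the walk (Lemma~\ref{lem:walk}). No local limit theorem is involved, and the series $C(z)$ is never analyzed. The proof of the main theorem is Section~\ref{sec:analysis}. The accelerated rates are derived in Section~\ref{sec:acc}. Planar maps are treated in Section~\ref{sec:maps}, where the same lemma applies and all blocks other than the core are disposed of by a first moment bound.

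We note that the tools are classical, and that our contribution is the way they are combined. The generators, the statements, and the formulas for the probability of a given output are those of~\cite{FP}; we reprove all that we use. Describing a composition scheme by a conditioned random walk is Kolchin's representation, see~\cite{Pitman}. Limit laws for the number of components are known, see~\cite[Ch.~IX]{FS} for supercritical schemes and~\cite[Theo.~3.1]{StuflerGibbs} for a probabilistic treatment that includes stable limits. We do not rely on them. The first half of Lemma~\ref{lem:walk} adapts the usual inversion argument for renewal counts~\cite[Ch.~XIII]{Feller}, and the second half is a form of Wald's identity~\cite{Wald}.

\section{Background and tools}
\subsection{Composition schemes}
Let $\cA,\cB$ be combinatorial classes, both labeled or both unlabeled, where $\cB$ has no object of size $0$. An object of $\cC=\cA\circ\cB$ consists of a \emph{core} $\alpha\in\cA$ whose atoms have been replaced by \emph{components} $\beta_1,\ldots,\beta_k\in\cB$. Its size is $|\beta_1|+\cdots+|\beta_k|$ and its \emph{core-size} is $k=|\alpha|$. In the unlabeled case the atoms of a core are assumed to be distinguishable. Put $\delta_n=1$ in the unlabeled case and $\delta_n=1/n!$ in the labeled case. The generating function of $\cA$ is $A(y)=\sum_k a_ky^k$ with $a_k=\delta_k|\cA_k|$, and likewise for $B$ and $C$, so that $C(z)=A(B(z))$. Their radii of convergence are denoted by $\rho_A$, $\rho_B$ and $\rho$.

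The scheme is \emph{supercritical} if $\rho<\rho_B$, and then $B(\rho)=\rho_A$. As in~\cite{FP}, it is \emph{admissible} if moreover $a_k>0$ for all $k\geq1$ and the three series are aperiodic, meaning that none has its support in a progression $c+d\,\mathbb{N}$ with $d\geq2$. It has \emph{singular exponent} $s\notin\{0,-1,-2,\ldots\}$ if, in a $\Delta$-domain at $\rho_A$,
\[
A(y)=P(y)+\kappa_A(1-y/\rho_A)^{-s}+O\big((1-y/\rho_A)^{1-s}\big),
\]
with $P$ a polynomial and $\kappa_A\neq0$. The transfer theorem~\cite[Theo.~VI.3]{FS} states that a function which is analytic and $O((1-z)^{-b})$ in a $\Delta$-domain at $1$ has coefficients $O(n^{b-1})$. Hence, with $\kappa=\kappa_A/\Gamma(s)>0$,
\begin{equation}\label{eq:uk}
u_k:=a_kB(\rho)^k=\kappa\,k^{s-1}\big(1+O(1/k)\big).
\end{equation}
This is the only use we make of the singular expansion of $A$.

\subsection{Samplers and total variation}
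The Boltzmann sampler $\Gamma B(\rho)$ returns each $\beta\in\cB$ with probability $\delta_{|\beta|}\rho^{|\beta|}/B(\rho)$. The sampler $\Gamma A[k]$ returns a uniform element of $\cA_k$. A sampler is \emph{linear} if its cost is at most a constant times the size of its output. For two laws $\pi,\pi'$ on a finite set, with $\pi'>0$, we will use the expressions
\begin{equation}\label{eq:tv}
\dtv(\pi,\pi')=\frac12\,\EE\Big|1-\frac{\pi(\gamma)}{\pi'(\gamma)}\Big|=\EE\Big(1-\frac{\pi(\gamma)}{\pi'(\gamma)}\Big)_+,\qquad \gamma\text{ drawn under }\pi'.
\end{equation}
Convergence in law is written $\Rightarrow$, and $N$ denotes a standard Gaussian variable.

\section{Leap generators}
\subsection{Description of the generator}
Fix an admissible scheme of singular exponent~$s$. A \emph{trial} draws $\beta_1,\beta_2,\ldots$ by independent calls to $\Gamma B(\rho)$, until the total size is at least $n$. It succeeds if the total size is exactly $n$, say after $k$ calls. In that case it draws a core with $\Gamma A[k]$, substitutes $\beta_1,\ldots,\beta_k$ for its atoms, and, in the labeled case, distributes the labels by a uniform permutation. The \emph{leap generator} repeats trials until one succeeds. Its law on $\cC_n$ is $\pi_n'$, and the uniform law is $\pi_n$.

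The sizes $Z_i=|\beta_i|$ are independent copies of a positive integer variable $Z$, with generating function $f(z)=B(\rho z)/B(\rho)$, mean $\mu$ and variance $\sigma^2$. By supercriticality, $f$ is analytic in a disk of radius greater than $1$. By aperiodicity, $\sigma>0$ and the support of $Z$ has greatest common divisor $1$. With $S_k=Z_1+\cdots+Z_k$, a trial succeeds with probability
\[
q_n=\sum_{k\geq0}\PP(S_k=n).
\]
Note that $q_0=1$ and $q_j=0$ for $j<0$. We always take $n$ large enough that $q_n>0$. The core-size $K_n\in[1..n]$ of the output, and its relative deviation $X_n$ from $n/\mu$, are given by
\begin{equation}\label{eq:K}
\PP(K_n=k)=\frac{\PP(S_k=n)}{q_n},\qquad X_n=\frac{\mu K_n}{n}-1.
\end{equation}

\subsection{Analysis of the generator}\label{sec:analysis}
The first two statements are elementary, and their proofs are essentially those of~\cite{FP}.

\begin{prop}\label{prop:linear}
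There is $\theta<1$ such that $q_n=1/\mu+O(\theta^n)$. If $\Gamma A[k]$ and $\Gamma B(\rho)$ are linear, the leap generator has expected cost $O(n)$.
\end{prop}
\begin{proof}
We have $\sum_nq_nz^n=1/(1-f(z))$. If $|z|\leq1$ and $f(z)=1$, then $z^j=1$ for all $j$ in the support of $Z$, so $z=1$. As $f'(1)=\mu$, the function $\frac1{1-f(z)}-\frac1{\mu(1-z)}$ is analytic in a disk of radius greater than $1$, which gives the estimate. A trial makes at most $n$ calls to $\Gamma B(\rho)$, each of expected cost $O(1)$, and at most one call to $\Gamma A[k]$, with $k\leq n$. The expected number of trials is $1/q_n=O(1)$.
\end{proof}

\begin{lem}\label{lem:density}
If $\gamma\in\cC_n$ has core-size $k$, then
\begin{equation}\label{eq:prob}
\pi_n'(\gamma)=\frac{\delta_n\,\rho^n}{q_n\,u_k}.
\end{equation}
Consequently $\pi_n(\gamma)/\pi_n'(\gamma)=u_k/\EE u_{K_n}$, and
\begin{equation}\label{eq:dtv}
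\dtv(\pi_n,\pi_n')=\frac{\EE\,|u_{K_n}-\EE u_{K_n}|}{2\,\EE u_{K_n}}.
\end{equation}
\end{lem}
\begin{proof}
In the unlabeled case, a trial draws the components of $\gamma$ with probability $\rho^n/B(\rho)^k$, and then its core with probability $1/a_k$. In the labeled case, $k!\prod_i|\beta_i|!$ outcomes of a trial lead to $\gamma$, one for each way to number the components and the atoms inside them. Each has probability $\frac{1}{n!\,k!\,a_k}\prod_i\frac{\rho^{|\beta_i|}}{|\beta_i|!\,B(\rho)}$. In both cases a trial returns $\gamma$ with probability $\delta_n\rho^n/u_k$, whence~\eqref{eq:prob}. The ratio $\pi_n/\pi_n'$ is thus proportional to $u_k$, and it has mean $1$ under $\pi_n'$. Now apply~\eqref{eq:tv}.
\end{proof}

The next lemma contains all we need to know about $K_n$. We state it for a general step distribution, since it will serve again for maps.

\begin{lem}\label{lem:walk}
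Let $Z$ be any positive integer variable with finite mean $\mu$ such that $q_n\to1/\mu$, and define $K_n,X_n$ by~\eqref{eq:K}.
\begin{itemize}
\item[(i)] If $(\mu m-S_m)/m^\tau\Rightarrow Y$, where $0<\tau<1$ and $Y$ has no atom, then $nX_n/(n/\mu)^\tau\Rightarrow Y$.
\item[(ii)] If $\lambda$ is real and $\phi(\lambda):=\EE e^{\lambda(\mu-Z)}$ is finite, then $\EE e^{\lambda nX_n}\leq\phi(\lambda)^n/q_n$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Fix $t\in\mathbb{R}$, and let $m$ be the least integer with $\mu m-n\geq t(n/\mu)^\tau$. The event $nX_n\geq t(n/\mu)^\tau$ is the event $K_n\geq m$. Conditioning on the first $m$ steps gives
\begin{equation}\label{eq:markov}
\PP(K_n\geq m)=\frac1{q_n}\sum_{k\geq m}\PP(S_k=n)=\frac{\EE\,q_{n-S_m}}{q_n}.
\end{equation}
Since $m\sim n/\mu$, we have $(n-S_m)/m^\tau\Rightarrow Y-t$. So for every fixed $L$,
\[
\PP(0\leq n-S_m\leq L)\to0,\qquad \PP(n-S_m>L)\to\PP(Y>t).
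\]
The numbers $q_j$ lie in $[0,1]$, vanish for $j<0$, and tend to $1/\mu$ as $j\to+\infty$. Hence~\eqref{eq:markov} tends to $\PP(Y>t)$.

(ii) Consider the walk whose steps take the value $j$ with probability $\PP(Z=j)\,e^{\lambda(\mu-j)}/\phi(\lambda)$. The probability that it visits $n$ is
\begin{equation}\label{eq:wald}
\sum_k\PP(S_k=n)\,e^{\lambda(\mu k-n)}\phi(\lambda)^{-k}=q_n\,\EE\big[e^{\lambda nX_n}\phi(\lambda)^{-K_n}\big],
\end{equation}
and this is at most $1$. We conclude using $K_n\leq n$ and $\phi(\lambda)\geq1$ (Jensen's inequality).
\end{proof}

The main theorem now follows from a first order Taylor expansion.

\begin{prop}\label{prop:main}
For an admissible composition scheme of singular exponent $s$,
\[
\dtv(\pi_n,\pi_n')=\Big(\frac{|s-1|\,\sigma}{\sqrt{2\pi\mu}}+o(1)\Big)\frac1{\sqrt n}.
\]
\end{prop}
\begin{proof}
Let $T_n=\sqrt{\mu n}\,X_n/\sigma$. The central limit theorem for $S_m$ and Lemma~\ref{lem:walk}(i) give $T_n\Rightarrow N$. Since $\phi(\lambda)=1+O(\lambda^2)$ near $0$, Lemma~\ref{lem:walk}(ii) with $\lambda=\pm n^{-1/2}$ gives
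\begin{equation}\label{eq:expmoment}
\EE e^{\sqrt n\,|X_n|}=O(1).
\end{equation}
By uniform integrability, $\EE g(T_n)\to\EE g(N)$ for every continuous $g$ of polynomial growth.

Normalize the weight by setting $U_n=u_{K_n}/(\kappa(n/\mu)^{s-1})$. By~\eqref{eq:uk},
\[
U_n=(1+X_n)^{s-1}\big(1+O(1/K_n)\big)=:1+(s-1)X_n+R_n.
\]
When $|X_n|\leq1/2$, we have $R_n=O(X_n^2+1/n)$. The complementary event has probability $O(e^{-\sqrt n/2})$ by~\eqref{eq:expmoment}, and $R_n=O(n^{|s-1|})$ always, because $1\leq K_n\leq n$. So $\EE|R_n|=O(1/n)$ and $\EE U_n\to1$. Then~\eqref{eq:dtv} becomes
\[
\dtv(\pi_n,\pi_n')=\frac{\EE|U_n-\EE U_n|}{2\,\EE U_n}=\frac{|s-1|\,\sigma}{\sqrt{\mu n}}\cdot\frac{\EE|T_n-\EE T_n|}{2\,\EE U_n}+O(1/n),
\]
and $\EE|T_n-\EE T_n|\to\EE|N|=\sqrt{2/\pi}$.
\end{proof}

\begin{remark}
For $s=1$ the last display shows that the distance is $O(1/n)$.
\end{remark}

\subsection{Acceleration of convergence}\label{sec:acc}
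We now recover~\cite[Prop.~9]{FP}. Assume, as is done there, that~\eqref{eq:uk} extends to an expansion of every order,
\[
u_k\sim\kappa\,k^{s-1}\big(1+e_1/k+e_2/k^2+\cdots\big).
\]
Let $d_{n,k}=\EE u_{K_n}/u_k$. By Lemma~\ref{lem:density} this is the ratio $\pi_n'/\pi_n$, called the distortion factor in~\cite{FP}. We write $k=\frac n\mu(1+x)$ and $x=\sigma t/\sqrt{\mu n}$.

\begin{lem}\label{lem:expansion}
There are polynomials $p_1,p_2,\ldots$, with $p_i$ of degree at most $i$ and of the parity of $i$, such that for every $r\geq0$, uniformly for $|x|\leq1/2$,
\[
d_{n,k}=y_r+O\Big(\Big(\frac{1+|t|}{\sqrt n}\Big)^{r+1}\Big),\qquad\text{where }\ y_r:=1+\sum_{i=1}^rp_i(t)\,n^{-i/2}.
\]
\end{lem}
\begin{proof}
For $|x|\leq1/2$, the quantity $u_k/(\kappa(n/\mu)^{s-1})$ and its reciprocal have Taylor expansions of every order in $(x,1/n)$, with constant term $1$. Multiplying this reciprocal by $\EE U_n$ gives $d_{n,k}$, and a monomial $x^jn^{-l}$ contributes a multiple of $t^j$ to $p_{j+2l}$. It is thus enough to show that $\EE U_n$, which tends to $1$, has an expansion of every order in $1/n$.

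As in the proof of Proposition~\ref{prop:main}, replacing $U_n$ by its Taylor polynomial of degree~$r$ in $(X_n,1/n)$ changes its mean by $O(n^{-(r+1)/2})$. Moreover
\[
q_n\,\EE\binom{K_n}{j}=[z^n]\frac{f(z)^j}{(1-f(z))^{j+1}}.
\]
In some disk of radius greater than $1$, the only singularity of this function is a pole of order $j+1$ at $1$. Up to exponentially small errors, $\EE\binom{K_n}{j}$ is therefore a polynomial of degree $j$ in $n$, and so each $\EE X_n^j$ is a polynomial in $1/n$.
\end{proof}

Being the coefficients of the expansion of $d_{n,k}$, the $p_i$ are the polynomials of~\cite[Lem.~8]{FP}. Fix $r\geq0$ and $a\in(0,1)$. The \emph{rejection leap generator} runs the leap generator, accepts an output of core-size $k$ with probability $w_{n,k}=a/\max(a,y_r)$, and otherwise starts again. Let $\pi_n^{\mathrm{rej}}$ be its law.

\begin{prop}\label{prop:acc}
With $I=\EE\,p_{r+1}(N)$, we have
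\[
\dtv(\pi_n,\pi_n^{\mathrm{rej}})=\Big(\frac12\,\EE\big|p_{r+1}(N)-I\big|+o(1)\Big)\,n^{-(r+1)/2}.
\]
The acceptance probability tends to $a$, so the expected cost remains $O(n)$.
\end{prop}
\begin{proof}
Put $\epsilon=n^{-(r+1)/2}$, $V_n=1/d_{n,K_n}$ and $W_n=w_{n,K_n}/a$. The densities of $\pi_n$ and $\pi_n^{\mathrm{rej}}$ with respect to $\pi_n'$ are $V_n$ and $W_n/\EE W_n$. For $|t|\leq n^{1/4}$, both $d_{n,k}$ and $y_r$ are $1+O((1+|t|)/\sqrt n)$. In particular $y_r>a$ for large $n$, and Lemma~\ref{lem:expansion} at order $r+1$ gives
\[
\frac{w_{n,k}}a-\frac1{d_{n,k}}=\frac{d_{n,k}-y_r}{d_{n,k}\,y_r}=\epsilon\,p_{r+1}(t)+O\big(\epsilon\,(1+|t|)^{r+2}/\sqrt n\big).
\]
By~\eqref{eq:expmoment}, the event $|T_n|>n^{1/4}$ has probability smaller than any power of $n$, while $V_n,W_n,T_n$ are polynomially bounded. Hence $W_n-V_n=\epsilon\,p_{r+1}(T_n)+o(\epsilon)$ in $L^1$. As $\EE V_n=1$, we get $\EE W_n=1+\epsilon I+o(\epsilon)$, so the acceptance probability $a\,\EE W_n$ tends to $a$. Also $W_n\to1$ in $L^1$, since $V_n$ does by Proposition~\ref{prop:main}. Thus, in $L^1$,
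\[
\frac{W_n}{\EE W_n}-V_n=(W_n-V_n)-\frac{W_n}{\EE W_n}(\EE W_n-1)=\epsilon\big(p_{r+1}(T_n)-I\big)+o(\epsilon).
\]
The distance is half the $L^1$ norm of the left side.
\end{proof}

\subsection{Extensions}
The proofs of Proposition~\ref{prop:main} and of the linear running time also cover the three supercritical variants described in~\cite[Sec.~3.4]{FP}.

\subsubsection{Weights}
If objects carry multiplicative weights, then both $\pi_n(\gamma)$ and $\pi_n'(\gamma)$ acquire the weight of $\gamma$ as a factor. Their ratio is still proportional to $u_k$.

\subsubsection{A first component}
For $\cC=\cD\times(\cA\circ\cB)$ with $\rho_D>\rho$, the walk starts from $S_0=Z_0$, the size of $\Gamma D(\rho)$, which has an exponential tail. Keep the notation $q_j$ for the walk started from $0$. The probability of success becomes $\EE q_{n-Z_0}$, which tends to $1/\mu$, and it replaces the normalizing factor $q_n$ in~\eqref{eq:K}, \eqref{eq:markov} and~\eqref{eq:wald}. The ratio $\pi_n/\pi_n'$ is still proportional to $u_k$, and the sum in~\eqref{eq:wald} is now at most $\EE e^{-\lambda Z_0}$, which is bounded for small $\lambda$. The new value $K_n=0$ falls in the event $|X_n|>1/2$, where only a polynomial bound on $U_n$ was used.

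\subsubsection{Periodicity}
Suppose that $A$ and $B$ have support $1+d\,\mathbb{N}$, that $D$ (if present) has support $d\,\mathbb{N}$, and that $n\in1+d\,\mathbb{N}$. The support of $Z$ still has greatest common divisor $1$, and $K_n$ always lies in $1+d\,\mathbb{N}$. So the proof applies as soon as~\eqref{eq:uk} holds along this progression.

\section{Application to planar maps}\label{sec:maps}
Let $\cC$ and $\cA$ be the classes of rooted planar maps and of rooted 2-connected planar maps, with at least one edge and counted by edges. We use the following results of Tutte~\cite{Tutte}. The edges of a map are partitioned into \emph{blocks}, its maximal 2-connected submaps. A rooted map is obtained from the block of its root by inserting a possibly empty rooted map in each corner, so that $\cC=\cA\circ\cB$ with $B(z)=z(1+C(z))^2$. Moreover
\[
|\cC_n|=\frac{2\cdot3^n(2n)!}{n!\,(n+2)!},\qquad a_k=\frac{2\,(3k-3)!}{k!\,(2k-1)!},\qquad 1+C(z)=\frac{18z-1+(1-12z)^{3/2}}{54z^2}.
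\]
Here $\rho=\rho_B=1/12$ and $B(\rho)=4/27$, so the scheme is critical. Stirling's formula gives
\begin{equation}\label{eq:stirling}
|\cC_n|\,\rho^n=\frac{2}{\sqrt\pi}\,n^{-5/2}\big(1+O(1/n)\big),\qquad u_k=\frac{2}{\sqrt\pi}\,(3k)^{-5/2}\big(1+O(1/k)\big).
\end{equation}
With $\eta=\sqrt{1-z}$, the formula for $C$ gives
\begin{equation}\label{eq:f}
1-f(z)=\frac{\eta^2(3+5\eta)}{(1+\eta)^3}=3\eta^2-4\eta^3+O(\eta^4).
\end{equation}
Thus $\mu=3$. Both $f$ and $1/(1-f)$ are analytic outside $[1,\infty)$, and the transfer theorem yields
\begin{equation}\label{eq:qmaps}
\PP(Z=j)=O(j^{-5/2}),\qquad q_n=\tfrac13+O(n^{-1/2}).
\end{equation}

The leap generator for maps~\cite[Sec.~4.3]{FP} proceeds as before, and then moves the root to a uniformly chosen oriented edge. Given linear samplers for $\cA$ and $\cB$, its expected cost is $O(n)$ by~\eqref{eq:qmaps} and the argument of Proposition~\ref{prop:linear}. From now on $\pi_n'$ is the law after rerooting, while $K_n$ and $X_n$ refer to the core before rerooting.

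\begin{lem}\label{lem:stable}
We have $\EE(X_n)_+^2=O(n^{-2/3})$ and $n^{1/3}\,\EE(X_n)_+\to(4/3)^{2/3}/\Gamma(2/3)$.
\end{lem}
\begin{proof}
By~\eqref{eq:f}, $\phi(\lambda)=e^{3\lambda}f(e^{-\lambda})=1+4\lambda^{3/2}+O(|\lambda|^2)$ for small complex $\lambda$ with $\mathrm{Re}\,\lambda\geq0$. Taking $\lambda$ imaginary, L\'evy's continuity theorem shows that $(3m-S_m)/m^{2/3}\Rightarrow4^{2/3}Y$, where $\EE e^{itY}=\exp((it)^{3/2})$. This function is integrable, so $Y$ has no atom. Lemma~\ref{lem:walk}, with $\tau=2/3$ and $\lambda=n^{-2/3}$, gives
\[
n^{1/3}X_n\Rightarrow(4/3)^{2/3}\,Y,\qquad \EE e^{n^{1/3}X_n}=O(1).
\]
It remains to compute $\EE Y_+$. For $t>0$ we have $(it)^{3/2}=-\omega t^{3/2}$ with $\omega=e^{-i\pi/4}$. From $|y|=\frac2\pi\int_0^\infty(1-\cos ty)\,t^{-2}\,\mathrm{d}t$ and an integration by parts,
\[
\EE|Y|=\frac2\pi\,\mathrm{Re}\int_0^\infty\frac{1-e^{-\omega t^{3/2}}}{t^2}\,\mathrm{d}t=\frac2\pi\,\mathrm{Re}\big(\omega^{2/3}\big)\,\Gamma(1/3)=\frac{2}{\Gamma(2/3)}.
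\]
The characteristic function has derivative $0$ at $0$, so $\EE Y=0$ and $\EE Y_+=1/\Gamma(2/3)$.
\end{proof}

\begin{prop}\label{prop:maps}
For planar maps decomposed into blocks,
\[
\dtv(\pi_n,\pi_n')\sim\frac{d}{n^{1/3}},\qquad d=\frac{7\,(4/3)^{2/3}}{2\,\Gamma(2/3)}\approx3.13.
\]
\end{prop}
\begin{proof}
Random rerooting is a symmetric Markov kernel on $\cC_n$. Indeed, if two rooted maps have the same underlying map $M$, it moves from either one to the other with probability $|\mathrm{Aut}(M)|/(2n)$. So $\pi_n'(\gamma)$ is the average of the right side of~\eqref{eq:prob} over the $2n$ rootings of $\gamma$, of which $2|b|$ lie in a given block $b$. Therefore
\[
G(\gamma):=\frac{\pi_n'(\gamma)}{\pi_n(\gamma)}=\sum_{b\text{ block of }\gamma}g_n(|b|),\qquad g_n(k):=\frac kn\cdot\frac{|\cC_n|\,\rho^n}{q_n\,u_k}.
\]
By~\eqref{eq:stirling} and~\eqref{eq:qmaps}, uniformly for $1\leq k\leq n$,
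\[
g_n(k)=(3k/n)^{7/2}\big(1+O(n^{-1/2}+1/k)\big).
\]

Let $\gamma$ be the output of the generator. Its core contributes $(1+X_n)^{7/2}+O(n^{-1/2})$ to $G(\gamma)$. Every other block lies in a component $\beta_i$, and the blocks in $\beta_i$ have total size less than $Z_i$. Together these blocks contribute $O(n^{-7/2}\sum_{i\leq K_n}Z_i^{7/2})$. A successful trial has at most $n$ components, each of size at most $n$, so by~\eqref{eq:qmaps}
\[
\EE\Big[\sum_{i\leq K_n}Z_i^{7/2}\ \Big|\ \text{success}\Big]\leq\frac n{q_n}\sum_{j\leq n}j^{7/2}\,\PP(Z=j)=O(n^3).
\]
Hence $\EE\big|G(\gamma)-(1+X_n)^{7/2}\big|=O(n^{-1/2})$.

The function $\psi(y)=(1-1/y)_+$ is $1$-Lipschitz on $(0,\infty)$, and $\psi((1+x)^{7/2})=\frac72x_++O(x_+^2)$ for $x>-1$. The second expression in~\eqref{eq:tv} now gives
\[
\dtv(\pi_n,\pi_n')=\EE\,\psi(G(\gamma))=\tfrac72\,\EE(X_n)_++O\big(\EE(X_n)_+^2\big)+O(n^{-1/2}),
\]
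and Lemma~\ref{lem:stable} concludes the proof.
\end{proof}

\begin{remark}
In~\cite[Prop.~16]{FP} the constant is given as $7\cdot2^{-2/3}\int_{\mathbb{R}}|x|\,\cA_{\mathrm{map}}(x)\,\mathrm{d}x$, where $\cA_{\mathrm{map}}$ is the map-Airy density of~\cite{BFSS}. This is the density of $3^{-2/3}Y$, so the integral equals $2\cdot3^{-2/3}/\Gamma(2/3)$ and the two expressions agree. The decimal value printed there, $3.03$, should read $3.13$. We have not treated the other critical schemes that are outlined in~\cite[Sec.~4.3.2]{FP}.
\end{remark}

\end{document}
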